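\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\Up}{\Upsilon}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\barm}{\overline{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Projective compactness and the Killing operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Gover found an asymptotic form of a pseudo--Riemannian metric
which implies projective compactness of order $\al$ whenever $2/\al$ is a
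positive integer. We give a short proof of their theorem. Projective
invariance of the Killing operator reduces it to one formula for a Lie
derivative, in which every term is smooth up to the boundary. The same
formula shows that the hypotheses on the order and on the leading
coefficient are necessary. We also derive, without tractors, the orders
of projective compactness which are forced by the Einstein equations.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Consider a pseudo--Riemannian metric $g$ on the interior $M$ of a manifold
with boundary $\barm$. In a conformal compactification a rescaling of $g$
extends to the boundary. In a projective compactification, as introduced by
\v Cap and Gover in \cite{CG}, one instead extends a modification of the
Levi--Civita connection which has the same unparametrized geodesics. The
modification depends on a defining function $\rho$ and on a number $\al>0$,
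the order.

The basic source of examples is Theorem 2.6 of \cite{CG}, the first of the
main results of that article. It asserts that, if $2/\al$ is a positive
integer, then a metric
$$
g=\frac{h}{\rho^{2/\al}}+C\frac{d\rho^2}{\rho^{4/\al}}
$$
is projectively compact of order $\al$, provided that $h$ is non--degenerate
in boundary directions and the tangential derivatives of $C$ decay fast
enough. This covers the scattering metrics of \cite[Chapter 6]{Melrose} and
the projectively compact metrics of \cite[Chapter 4]{FG}. The purpose of
this note is to give a simpler proof of the theorem, for all these orders and
all signatures.

The original proof constructs an $h$--orthonormal frame on the level sets of
$\rho$ and a Reeb--type normal field. It then expands the Koszul formula,
separately for the normal and the tangential components, and checks in each
case that the poles cancel against those of the projective modification.
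For $\al=1$ the result was recently extended to projective pre--compactness
in \cite[Section 3]{CGb}, following the ideas of \cite{CG}. The special case
of metric cones is treated in \cite{DGW} by exhibiting a projectively
equivalent metric.

Our argument uses the classical fact that the Killing operator is
projectively invariant, see \cite{Eastwood,GL}. Invariant equations are used
in \cite{CG,CG2} to extend their solutions to the boundary, once the
projective structure is known to extend. We go the other way, and extend the
connection by exhibiting enough approximate Killing fields. This is Lemma
\ref{killing}. For the metrics above, the fields
$\rho^{2/\al}\partial_\rho,\partial_1,\dots,\partial_n$ will do, in any chart
having $\rho$ as a coordinate. They preserve the singular one--form
$d\rho/\rho^{2/\al}$, so differentiating it produces no poles to be
cancelled. The proof of Theorem \ref{main} then takes a few lines, and
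Proposition \ref{sharp} shows that the theorem is sharp.

Section \ref{3} is an independent complement. There we recover the results of
\cite{CG} that Ricci--flatness forces order one, and that a non--zero Einstein
constant forces order two and the asymptotic form. We do not treat the finer
results of that article on holonomy reductions and on the boundaries of
Ricci--flat metrics.

\section{Projectively compact metrics}\label{2}

\subsection{Projective compactness}\label{2.1}
Throughout, $\barm=M\cup\partial M$ has dimension $n+1$, smooth means
$C^\infty$, and connections are torsion free. A \textit{defining function} on
an open set $U\subset\barm$ is a smooth function $\rho\geq 0$ with zero set
$U\cap\partial M$, along which $d\rho\neq 0$. An object on $U\cap M$ is said to
\textit{extend} if it is the restriction of a smooth object on $U$. For a
one--form $\theta$ we put $\theta^2=\theta\otimes\theta$ and
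$(\nabla\theta)(\xi,\eta)=(\nabla_\xi\theta)(\eta)$. The notation
$\hat\nabla=\nabla+\Up$, with $\Up$ a one--form, stands for
\begin{equation}\label{change}
\hat\nabla_\xi\eta=\nabla_\xi\eta+\Up(\xi)\eta+\Up(\eta)\xi .
\end{equation}

\begin{definition}[\cite{CG}]
A connection $\nabla$ on $M$ is \textit{projectively compact of order}
$\al>0$ if, near each boundary point, there is a defining function $\rho$ for
which $\nabla+\frac{d\rho}{\al\rho}$ extends. A metric is given the same name
if its Levi--Civita connection has this property.
\end{definition}

It is convenient to work with $u=\rho^{2/\al}$, so that
$\frac{d\rho}{\al\rho}=\frac{du}{2u}$.

\subsection{The Killing operator}\label{2.2}
A connection is determined by the derivatives of a coframe. Their skew parts
are exterior derivatives, so only the symmetric parts need attention. These
can be computed as Lie derivatives of the metric.

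\begin{lemma}\label{killing}
Let $g$ be a pseudo--Riemannian metric on $U\cap M$ with Levi--Civita
connection $\nabla$, and let $u$ be a positive smooth function on $U\cap M$.
Let $\ze_0,\dots,\ze_n$ be vector fields on $U\cap M$ such that the one--forms
$\theta_a=u\,g(\ze_a,\cdot)$ extend to a coframe on $U$. Then
$\hat\nabla=\nabla+\frac{du}{2u}$ extends if and only if all the tensor
fields $u\Lie_{\ze_a}g$ extend.
\end{lemma}
\begin{proof}
For any vector field $\ze$ and $\theta=u\,g(\ze,\cdot)$, formula
\eqref{change} gives
$$
(\hat\nabla_\xi\theta)(\xi)=(\nabla_\xi\theta)(\xi)-\tfrac{du(\xi)}{u}\theta(\xi)
=u\,g(\nabla_\xi\ze,\xi)=\tfrac12u\,(\Lie_\ze g)(\xi,\xi).
$$
Since $\hat\nabla$ is torsion free, the skew part of $\hat\nabla\theta$ is
$\frac12d\theta$. Hence
\begin{equation}\label{identity}
2\hat\nabla\theta=d\theta+u\Lie_\ze g .
\end{equation}
Thus $u\Lie_{\ze_a}g$ extends exactly when $\hat\nabla\theta_a$ does. As the
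$\theta_a$ form a coframe, the claim follows from
$\theta_a(\hat\nabla_\xi\eta)=\xi\cdot\theta_a(\eta)-(\hat\nabla_\xi\theta_a)(\eta)$.
\end{proof}

\subsection{The asymptotic form}\label{2.3}
We can now prove Theorem 2.6 of \cite{CG}.

\begin{thm}[\v Cap--Gover]\label{main}
Let $\al\in(0,2]$ with $2/\al\in\mathbb Z$, and let $g$ be a pseudo--Riemannian
metric on $M$. Assume that each $x_0\in\partial M$ has a neighborhood $U$ in
$\barm$, with a defining function $\rho$, such that on $U\cap M$
\begin{equation}\label{form}
g=\frac{h}{\rho^{2/\al}}+C\frac{d\rho^2}{\rho^{4/\al}},
\end{equation}
where:
\begin{itemize}
\item[(a)] $C$ and $h$ are smooth on $U$, the function $C$ has no zeros, and
$h$ is non--degenerate on $T(U\cap\partial M)$;
\item[(b)] $\rho^{-2/\al}\ze\cdot C$ extends for each vector field $\ze$ on
$U$ with $d\rho(\ze)=0$.
\end{itemize}
Then $g$ is projectively compact of order $\al$.
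\end{thm}
\begin{proof}
Complete $\rho$ to coordinates $(\rho,x^1,\dots,x^n)$ near $x_0$. The function
$u=\rho^{2/\al}$ is smooth, and $g=h/u+C\omega^2$ with $\omega=d\rho/u$. We
apply Lemma \ref{killing} to the smooth vector fields
$$
\ze_0=u\,\partial_\rho,\qquad \ze_i=\partial_i\quad(i=1,\dots,n).
$$
The corresponding one--forms
\begin{equation}\label{coframe}
\theta_0=C\,d\rho+u\,h(\partial_\rho,\cdot),\qquad \theta_i=h(\partial_i,\cdot)
\end{equation}
are smooth. By (a), $\theta_0(x_0)$ has kernel $T_{x_0}\partial M$, and
$\theta_1,\dots,\theta_n$ are linearly independent on this kernel. So we have
a coframe near $x_0$.

Let $\ze$ be any of the fields $\ze_a$. Since $\omega$ is closed and
$\omega(\ze)$ is constant, $\Lie_\ze\omega=0$. Therefore
\begin{equation}\label{lie}
u\Lie_\ze g=\Lie_\ze h-\frac{\ze\cdot u}{u}\,h+\frac{\ze\cdot C}{u}\,d\rho^2 .
\end{equation}
For $\ze_0$ the two fractions are $\partial_\rho u$ and $\partial_\rho C$. For
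$\ze_i$ the first is zero and the second extends by (b). So every term
extends, and Lemma \ref{killing} completes the proof.
\end{proof}

\begin{remark}
For $u=1$, equation \eqref{identity} is a standard form of the Koszul formula,
see \cite[Chapter 2]{Petersen}. Its validity for all $u$ is the projective
invariance of the Killing operator. The frame $\ze_0,\dots,\ze_n$ is also
well known. It generates Melrose's b--vector fields for $\al=2$, the cusp
vector fields for $\al=1$, and in general the $b^k$--vector fields of
\cite{Scott} with $k=2/\al$. The b--tangent bundle is used in \cite{CGb}, for
$\al=1$, to construct the tractor bundle of the boundary.
\end{remark}

\subsection{Necessity of the hypotheses}\label{2.4}
The formulae above can also be read backwards.

\begin{prop}\label{sharp}
Let $n\geq 1$ and let $\al>0$ be arbitrary. Suppose that $g$ has the form
\eqref{form} and satisfies (a) on an open set $U$ which meets $\partial M$. If
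$\hat\nabla=\nabla+\frac{d\rho}{\al\rho}$ extends, then $2/\al$ is an integer
and (b) holds.
\end{prop}
\begin{proof}
Put $k=2/\al$ and work near a point $x_0\in U\cap\partial M$. Equations
\eqref{identity}, \eqref{coframe} and \eqref{lie} hold in the interior for
every $k$. By (a) there is a smooth vector field $\xi$ with $d\rho(\xi)=0$ and
$h(\xi,\xi)\neq 0$. Evaluating \eqref{identity} for $\ze_0$ on $(\xi,\xi)$, we
get
$$
2C\,(\hat\nabla_\xi d\rho)(\xi)=\rho^{k-1}\bigl(-k\,h(\xi,\xi)+\rho f\bigr),
$$
where $f=(\Lie_{\partial_\rho}h)(\xi,\xi)-2(\hat\nabla_\xi\beta)(\xi)$ and
$\beta=h(\partial_\rho,\cdot)$. The left hand side and the bracket both extend,
and the bracket is non--zero at $x_0$. Hence $\rho^{k-1}$ extends, so $k$ is a
positive integer.

Now \eqref{coframe} is a smooth coframe near $x_0$, and Lemma \ref{killing}
shows that $u\Lie_{\partial_i}g$ extends. By \eqref{lie}, so does
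$u^{-1}\partial_iC$. Since the $\partial_i$ span $\ker(d\rho)$, this is (b).
\end{proof}

\begin{remark}
For $\al=1$ and $C=\pm1+\rho m$, condition (b) says that $m$ is locally
constant along $\partial M$. In general relativity this boundary value is the
mass aspect, whose role as an obstruction to projective compactness is studied
in \cite{BCH,CGb}. For $\al=2$, it is known from \cite{CG2} that every
projectively compact metric locally has the form \eqref{form} with $C$
constant.
\end{remark}

\section{Einstein conditions and the order of projective compactness}\label{3}

In this section we obtain the conclusions on the order and on the asymptotic
form in Theorems 3.3 and 3.5 and Proposition 3.6 of \cite{CG}. We keep the
strategy of that article, which is to extend a power of the volume density and
show that it vanishes simply on the boundary. In place of parallel tractors we
use scalar equations along geodesics. In place of the tractor metric we use a
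determinant identity, cf.\ the tractor determinant in \cite{CGs}.

\subsection{Background on the Schouten tensor}\label{3.1}
Let $n\geq 1$. Let $\nabla$ be a connection on $M$ which preserves a positive
volume density $\kappa$, and whose projective class extends to $\barm$. Then
$\Rho=\frac1n\Ric$ is symmetric. Under \eqref{change}, the connection on volume
densities changes by $-(n+2)\Up$. If both connections preserve volume
densities, then $\Rho=\hat\Rho+\hat\nabla\Up+\Up^2$. For these standard
formulae see \cite{BEG,Eastwood}.

Take a chart $U$ around a boundary point, with $U\cap M$ connected, and let
$\nu$ be its coordinate density. By the first formula, exactly one connection
$\hat\nabla$ in the projective class preserves $\nu$, and it is smooth on $U$.
Define positive functions $\si$ and $u$ on $U\cap M$ by
$\kappa=\si^{-(n+2)}\nu$ and $u=\si^2$. Then
\begin{equation}\label{scale}
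\hat\nabla=\nabla+\frac{d\si}{\si}=\nabla+\frac{du}{2u},
\end{equation}
and the second formula becomes
\begin{equation}\label{rho}
\Rho=\hat\Rho+\frac{\hat\nabla d\si}{\si}=\frac{H}{u}-\frac{du^2}{4u^2},
\qquad H:=\tfrac12\hat\nabla du+u\hat\Rho .
\end{equation}

The $\hat\nabla$--geodesics issuing from $\partial M$ along an inward pointing
vector field identify a smaller $U$ with $[0,\varepsilon)\times V$, where
$V\subset\partial M$. We write $v$ for their velocity field, a prime for the
derivative along $v$, and $q=\hat\Rho(v,v)\in C^\infty(U)$. Suppose a smooth
function on $U\cap M$ satisfies a linear ordinary differential equation along
$v$, with leading coefficient one and all coefficients smooth on $U$. Then it
extends, as one sees by solving the equation with initial data on
$\{\varepsilon/2\}\times V$.

\subsection{Orders one and two}\label{3.2}
The two expressions for $\Rho$ in \eqref{rho} lead to the two orders.

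\begin{thm}[\v Cap--Gover]\label{einstein}
Let $\nabla$ be as in Section \ref{3.1}, and assume that $\nabla$ itself extends
near no point of $\partial M$.

(i) If $\Ric=0$, then $\si$ extends to a defining function, and $\nabla$ is
projectively compact of order one.

(ii) If $\Ric$ is parallel and non--degenerate, then $u$ extends to a defining
function, and $\nabla$ is projectively compact of order two. Moreover, for any
defining function, the metric $\Rho$ has the form \eqref{form} with $\al=2$ and
$C=-\frac14$, and (a) holds.
\end{thm}
\begin{proof}
If $\si$ or $u$ extends, then its boundary values are zero, since otherwise
\eqref{scale} would extend $\nabla$ near some boundary point.

(i) By \eqref{rho} we have $\si''+q\si=0$, so $\si$ extends and vanishes on the
boundary. A non--zero solution of this equation has only simple zeros. Hence
$\si$ is a defining function, and \eqref{scale} gives the order.

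(ii) By \eqref{change},
$(\hat\nabla_v(u^2\Rho))(v,v)=u^2(\nabla_v\Rho)(v,v)=0$. So
$$
u^2\Rho(v,v)=\tfrac12uu''+qu^2-\tfrac14(u')^2
$$
is constant along each geodesic. Differentiating gives $u'''+4qu'+2q'u=0$. Thus
$u$ extends and vanishes on the boundary, and $H$ extends as well.

The volume density of the parallel metric $\Rho$ is a constant multiple of
$\kappa$. In the original chart this means $\det\Rho=c\,u^{-(n+2)}$ for a
constant $c\neq0$. Taking determinants in \eqref{rho}, we obtain
$$
u\det H-\tfrac14(\adj H)(du,du)=c,
$$
where $\adj H$ is the adjugate matrix. Along the boundary, therefore,
$(\adj H)(du,du)\neq 0$. This says precisely that $du\neq 0$ and that $H$ is
non--degenerate on $\ker(du)$. Now \eqref{scale} gives the order, and
\eqref{rho} is the asymptotic form for $\rho=u$.

Any other defining function $\rho$ satisfies $u=e^f\rho$ with $f$ smooth.
Substituting into \eqref{rho} gives \eqref{form} with
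$h=e^{-f}H-\frac14(d\rho\otimes df+df\otimes d\rho+\rho\,df^2)$, which restricts
to $e^{-f}H$ on $T\partial M$.
\end{proof}

For an Einstein metric $g$ with constant scalar curvature $R\neq 0$ we have
$g=\frac{n(n+1)}{R}\Rho$. So, in the situation of part (ii), $g$ satisfies the
hypotheses of Theorem \ref{main} with $C=-\frac{n(n+1)}{4R}$.

\end{document}
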